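\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\def\co{\colon\thinspace}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\got}{\gamma_{\mathrm{ot}}}

\begin{document}

\title[Zero entropy in higher dimensions]{Reeb flows of zero entropy on overtwisted manifolds of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


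\begin{abstract}
We show that every closed, simply connected almost contact manifold of dimension at least five is rationally homotopy equivalent, with matching Chern classes, to an overtwisted contact manifold that has a Reeb flow of zero topological entropy. On a simply connected $5$-manifold, every overtwisted contact structure has such a Reeb flow. We also construct Reeb flows of zero entropy on all circle bundles over stably complex manifolds of even dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}
A contact structure can impose dynamical complexity on all of its Reeb flows at once. This paper is about how far this can be avoided in dimensions five and higher. Manifolds are smooth and oriented, and contact structures are cooriented and positive.

\begin{defn}
Let $\alpha$ be a contact form on a compact manifold, with Reeb vector field tangent to the boundary. The \emph{entropy} of $\alpha$ is the topological entropy of its Reeb flow. A contact structure on a closed manifold \emph{forces entropy} if every contact form defining it has positive entropy.
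\end{defn}

Alves, Colin and Honda \cite[Question~1.5]{ach19} asked whether an overtwisted contact structure on a $3$-manifold can force entropy. The answer is now complete. Geiges, Hedicke and Sa\u{g}lam~\cite{ghs26a} proved that such a structure is Bott integrable precisely when its Euler class is dual to a graph link, and in that case it has a Reeb flow of zero entropy by~\cite{pate91}. All other overtwisted structures force entropy. This is due to Cristofaro-Gardiner and Edtmair~\cite{cged26} for non-graph manifolds, and it was deduced from their work in~\cite{ghs26b} for graph manifolds.

In higher dimensions there are many fillable contact structures that force entropy. Macarini and Schlenk~\cite{masc11} found them on cosphere bundles, and Alves and Meiwes~\cite{alme19} on $S^2\times S^3$ and on spheres of dimension at least seven. On any contact manifold, the entropy of forms of volume one can be made arbitrarily small~\cite{aass23}. Making it vanish is a different matter. The familiar examples of zero entropy, such as Boothby--Wang bundles and toric manifolds, start from a rigid geometric structure. Our main result produces examples from homotopical data alone.

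\begin{thm}
\label{thm:main}
Let $M$ be a closed, simply connected manifold of dimension $2n+1\geq 5$ with an almost contact structure~$\xi$. Then there are a closed, simply connected manifold $N$ of the same dimension, an overtwisted contact form $\alpha$ on $N$ of zero entropy, and a rational homotopy equivalence $F\co N\rightarrow M$ such that $\ker\alpha$ and $F^*\xi$ are stably isomorphic complex vector bundles.
\end{thm}

In dimension five we obtain a full answer for simply connected manifolds. By~\cite{alme19}, it would be false without the word `overtwisted'.

\begin{thm}
\label{thm:five}
Every overtwisted contact structure on a closed, simply connected $5$-manifold is defined by a contact form of zero entropy.
\end{thm}

Both results rest on an existence $h$-principle for circle bundles, which needs no assumption on the fundamental group.

\begin{thm}
\label{thm:circle}
Let $P$ be a principal circle bundle over a closed manifold of dimension $2n\geq 4$. Every $S^1$-invariant almost contact structure on $P$ is stably homotopic to an overtwisted contact structure defined by a form of zero entropy. For $n$ even, the word `stably' may be omitted.
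\end{thm}

Invariant almost contact structures exist whenever the base is stably complex. For instance, the base may be any closed, oriented $4$-manifold. No symplectic structure on the base is required.

\begin{rem}
Theorem~\ref{thm:main} says that, on simply connected manifolds, neither the rational homotopy type nor the rational Chern classes obstruct Reeb flows of zero entropy. Geodesic flows behave quite differently: a closed, simply connected manifold with a geodesic flow of zero entropy is rationally elliptic~\cite{pate99}.

We do not decide whether some overtwisted contact structure in dimension at least five forces entropy. From dimension seven on, Theorem~\ref{thm:main} gives no control over torsion, and our constructions do not apply to hyperbolic manifolds. Nor do we claim that our flows have Morse--Bott integrals.
\end{rem}

Here is the idea. The Reeb flow of a connection form with symplectic curvature is periodic. By a theorem of Eliashberg and Murphy~\cite{elmu23}, symplectic forms on the base are abundant once we allow a concave overtwisted boundary. Such a boundary cannot be closed up symplectically. In Section~\ref{section:plug} we show that its product with a circle can be closed up by a contact manifold of zero entropy, in which the circle symmetry is broken. Theorem~\ref{thm:circle} is derived from this in Section~\ref{section:circle}.

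In Section~\ref{section:sum} we glue circle bundles along hypersurfaces of their bases. These hypersurfaces need only carry some contact form of zero entropy, which allows an induction on the dimension. In Section~\ref{section:proof} we use the free loop space of $M$ to find a circle bundle that dominates~$M$, and we remove the superfluous homology by gluing. This proves Theorem~\ref{thm:main} for $n\geq 3$. The case $n=2$, with $N=M$, follows from~\cite{bem15} and Theorem~\ref{thm:five}, which is proved in Section~\ref{section:five}. Our assembly of manifolds from pieces with circle actions has a Riemannian precedent in the work of Paternain and Petean~\cite{pape03} on minimal entropy.

\section{An overtwisted plug}
\label{section:plug}
By the variational principle, a flow has zero entropy if all its ergodic measures do. So we may check this property on each member of a finite cover by compact invariant sets, or on each level set of an integral. It is preserved by finite coverings and by constant rescalings.

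\subsection{Sewing}
The following lemma extends the use of Lutz forms in~\cite{ghs24}.

\begin{lem}
\label{lem:sew}
Let $\gamma$ be a contact form of zero entropy on a closed manifold~$\Gamma$. Suppose that $h_1>0$, and that the \emph{slope} $\kappa=h_2/h_1$ satisfies $\kappa'<0$. Then
\[ \alpha=h_1(t)\,\gamma+h_2(t)\,\rmd\theta \]
is a contact form of zero entropy on $S^1_{\theta}\times[a,b]_t\times\Gamma$.
\end{lem}

\begin{proof}
The form $\alpha/h_1=\gamma+\kappa\,\rmd\theta$ is a contact form, and
\[ R_{\alpha}=\frac{h_2'R_{\gamma}-h_1'\partial_{\theta}}{h_1h_2'-h_1'h_2}.\]
On each level of $t$, the flow is the product of a rotation and a constant reparametrisation of the Reeb flow of~$\gamma$.
\end{proof}

Two germs of this type can be connected by such a form whenever the first has larger slope than the second. We call this \emph{sewing}.

\subsection{A symmetric sphere}
Let $n\geq 2$, and write points of $S^{2n+1}\subset\C^n\times\C$ as $(z,w)$. The group $G=\OO(n)\times S^1$ acts on this sphere, with $\OO(n)$ acting on $z$ and $S^1$ by scalar multiplication on $(z,w)$. The next lemma is in the spirit of Paternain's work on actions of multiplicity two~\cite{pate93}.

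\begin{lem}
\label{lem:G}
Every $G$-invariant contact form $\alpha$ on $S^{2n+1}$ has zero entropy.
\end{lem}

\begin{proof}
The Reeb flow commutes with $G$, so it preserves isotropy groups, and its time-$t$ maps are equicontinuous on every $G$-orbit. By Bowen's inequality \cite[Theorem~17]{bowe71}, the entropy on a compact set invariant under $G$ and the flow equals the entropy on its orbit space.

Let $A$ be the set where $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$ are linearly dependent. These are the points fixed by a conjugate of $\OO(n-1)$, so $A$ is invariant. Put $q=z_1^2+\cdots+z_n^2$. The functions $(q,w)$ identify $A/\OO(n)$ with the $3$-sphere $\{|q|+|w|^2=1\}$, on which $S^1$ acts with weights $(2,1)$. Hence $A/G$ is a $2$-sphere. Continuous flows on compact surfaces have zero entropy~\cite{youn77}, so the entropy on $A$ vanishes.

Outside $A$, the $\OO(n)$-orbits have dimension $2n-3$. The $G$-orbits have dimension $2n-2$, except for the single orbit $\{q=w=0\}$, which is therefore invariant under the flow. Let $\nu$ be an ergodic measure with $\nu(A)=0$. If $R_{\alpha}$ is tangent to the $G$-orbits almost everywhere, then $\nu$ lives on one $G$-orbit and has zero entropy.

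Otherwise $E_x=T_x(Gx)\oplus\R R_{\alpha}$ has dimension $2n-1$ almost everywhere. It is spanned by vector fields invariant under the flow, so its Lyapunov exponents vanish. Let $X$ be the nowhere vanishing generator of the $S^1$-action. The function $\mu=\alpha(X)$ is invariant under $G$ and the flow, and $\rmd\mu=-i_X\rmd\alpha$ is non-zero almost everywhere, since $X$ is not collinear with~$R_{\alpha}$. Thus $E\subset\ker\rmd\mu$, and the exponent on $TS^{2n+1}/\ker\rmd\mu$ vanishes. The one remaining exponent vanishes because the flow preserves volume. Ruelle's inequality~\cite{ruel78} bounds the entropy of $\nu$ by the sum of the positive exponents, so it is zero.
\end{proof}

We apply this to an example of Giroux, described in~\cite{nipr10}. Let $\alpha_0$ be the standard form $\sum(x_j\,\rmd y_j-y_j\,\rmd x_j)$ on $S^{2n+1}$, write $q+w^2=r\rme^{i\varphi}$, and set
\[ \alpha_-=\alpha_0-r^2\,\rmd\varphi.\]
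This is a $G$-invariant contact form, and we orient the sphere by it. It is supported by the open book with page $T^*S^n$ and monodromy a left-handed Dehn twist. Its restriction $\got$ to the sphere $\Gamma=\{w=0\}$ is the same form in dimension $2n-1$.

We need two results of Casals, Murphy and Presas~\cite{cmp19}. First, a contact structure supported by a negatively stabilised open book is overtwisted; in dimension three this is classical. So $\got$ is overtwisted. Secondly, the product of an overtwisted contact manifold with a sufficiently large standard Liouville disc is overtwisted.

Since $\Gamma$ is the fixed point set of the symmetry $w\mapsto -w$ of $\alpha_-$, it is invariant under the Reeb flow. By Lemma~\ref{lem:G}, the form $\got$ has zero entropy.

\subsection{The plug}
An almost contact structure on $Y$ amounts to a complex structure on $\R e_1\oplus TY$. Two such structures are \emph{stably homotopic} if they become homotopic after adding a trivial complex bundle. A contact form $\alpha$ determines a structure $J_{\alpha}$, up to contractible choice, with $J_{\alpha}e_1=R_{\alpha}$.

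If $Y$ is a principal circle bundle over~$W$, a connection identifies $\R e_1\oplus TY$ with the pull-back of $\C\oplus TW$. Here $\C=\langle e_1,e_2\rangle$, and $e_2$ corresponds to the generator $\partial_{\theta}$ of the action. So a complex structure on $\C\oplus TW$ has a \emph{lift} to~$Y$, and the lifts are the invariant almost contact structures.

\begin{prop}
\label{prop:plug}
For $n\geq 2$ there is an overtwisted contact form $\alpha$ of zero entropy on $S^1\times D^{2n}$ with the following properties:
\begin{enumerate}
\item[(i)] near the boundary, $\alpha=\rmd\theta+\rme^s\got$, where the collar coordinate $s$ increases outwards;
\item[(ii)] $J_{\alpha}$ is stably homotopic, relative to a collar, to a lift. For $n$ even, it is homotopic to a lift relative to a collar.
\end{enumerate}
\end{prop}

\begin{proof}
The symplectic normal bundle of $\Gamma\subset(S^{2n+1},\alpha_-)$ is the $(-1)$-eigenbundle of the symmetry $w\mapsto -w$, that is, the $w$-plane. The equivariant neighbourhood theorem for contact submanifolds gives a tubular neighbourhood $\Gamma\times D^2_{2\varepsilon}$ on which the contact structure is $\ker(\got+\rho^2\,\rmd\theta)$, with $G$ acting on the disc by rotations. Multiply $\alpha_-$ by a positive invariant function so that it becomes
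\[ \rmd\theta+\rho^{-2}\got\quad\text{near $\{\rho=\varepsilon\}$}.\]
The Reeb vector field there is $\partial_{\theta}$. Hence the complement of $\{\rho<\varepsilon\}$ is invariant, and it has zero entropy by Lemma~\ref{lem:G}. Since $\Gamma$ is a linear subsphere, this complement is $S^1\times D^{2n}$. Property (i) holds with $\rme^s=\rho^{-2}$.

Now pass to the $k$-fold cyclic cover, divide the form by $k$, and shift~$s$. This preserves (i) and the vanishing of the entropy. A collar is now the product of $(\Gamma,\got)$ with an exact symplectic annulus of area proportional to~$k$. For large $k$ the annulus contains a disc of any given area. On this disc the primitive differs from the standard one by an exact form, which can be absorbed by the Reeb flow of~$\got$. So the cover is overtwisted for large~$k$.

Finally, read $J_{\alpha}$ as a loop, with parameter $\theta$, of complex structures on $\C\oplus TD^{2n}$ that are fixed near the boundary. Constant loops correspond to lifts. The class of our loop lies in
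\[ \pi_{2n+1}\bigl(\SO(2n+2)/\UU(n+1)\bigr),\]
and the covering multiplies it by~$k$. For $n$ even this group is finite~\cite{harr63}. For all $n$, the stable group $\pi_{2n+1}(\SO/\UU)$ has order at most two by Bott periodicity. So (ii) holds for sufficiently divisible~$k$.
\end{proof}

We call this contact manifold the \emph{plug}.

\section{Circle bundles}
\label{section:circle}
We use the following form of \cite[Theorem~1.1]{elmu23}.

\begin{thm}[Eliashberg--Murphy]
\label{thm:EM}
Let $W$ be a connected almost symplectic cobordism of dimension $2n\geq 4$ between non-empty contact manifolds. Suppose that some component of the negative boundary is overtwisted and, if $n=2$, also some component of the positive boundary. Then $W$ has the structure of a Liouville cobordism between the given contact structures, in the given homotopy class of almost symplectic structures relative to the boundary.\qed
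\end{thm}

We call a complex structure on $\C\oplus TW$ \emph{split} if it is the sum of the standard structure on $\C$ and a complex structure on~$TW$. Theorem~\ref{thm:circle} is the case $\partial W=\emptyset$ of the next proposition.

\begin{prop}
\label{prop:block}
Let $W$ be a compact manifold of dimension $2n\geq 4$ with boundary $\partial_+W\sqcup-\partial_-W$, where either part may be empty. Let $\gamma$ be a contact form of zero entropy on $\partial_+W\sqcup\partial_-W$, and let $s$ be a collar coordinate that increases outwards at $\partial_+W$ and inwards at $\partial_-W$. Let $J$ be a complex structure on $\C\oplus TW$ which near $\partial W$ is split and compatible with $\rmd(\rme^s\gamma)$.

Then any principal circle bundle $P\rightarrow W$, trivialised near $\partial W$, carries an overtwisted contact form $\alpha$ of zero entropy such that
\begin{enumerate}
\item[(i)] near each boundary component, $\alpha=\rmd\theta+c\,\rme^s\gamma$ for a constant $c>0$, and the slopes along the boundary are as small as we wish;
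\item[(ii)] $J_{\alpha}$ is stably homotopic to the lift of $J$ relative to the boundary, and homotopic to it if $n$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $W$ is connected.

(1) \emph{Local models.} Choose a ball $D$ in the interior of $W$, and place the plug over it. We shall also let the flow run against the fibres over a part of~$W$, as it does for the invariant contact structures of~\cite{dige12}.

Let $\Sigma$ be a compact planar surface, possibly disconnected, whose Euler characteristic will be chosen below. Let $U_1$ be the Liouville domain $\Sigma\times D^{2n-2}$ with rounded corners. Its boundary has zero entropy: the Reeb flow is periodic on each of the faces in $\partial\Sigma\times D^{2n-2}$ and $\Sigma\times S^{2n-3}$, and Lemma~\ref{lem:sew} applies to the rounded corners. Equip $S^1\times U_1$ with the sum of $\rmd\theta$ and the Liouville form. Let $U_2$ be a ball, with the plug over it.

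Embed $U_1\sqcup U_2$ into the interior of $W\setminus D$, reversing the orientation, and replace $\theta$ by $-\theta$ in these two models. Their slopes along the boundary are now negative. By sewing, we extend the forms over slightly larger domains $U_1^+,U_2^+$ so that they look like $\rmd\theta+\rme^t\gamma_i$ near $\partial U_i^+$. Here $\gamma_i$ is the contact form on $\partial U_i$, and $t$ increases towards~$U_i$. The bundle $P$ is trivial over $D$ and the $U_i^+$, since these have the homotopy type of graphs.

Let $W^{\circ}$ be the closure of $W\setminus(D\cup U_1^+\cup U_2^+)$. This is a connected cobordism from $\partial_-W\sqcup\partial D$ to $\partial_+W\sqcup\partial U_1^+\sqcup\partial U_2^+$, and each end has an overtwisted component.

(2) \emph{The homotopy problem.} The models define complex structures on $\C\oplus TW$ over $D$ and the $U_i^+$, which are split near the boundaries. For the two plugs we use Proposition~\ref{prop:plug}(ii). As $\SO(2n+2)/\UU(n+1)$ is simply connected, we can homotope $J$ to agree with these structures.

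Consider $Je_1$, modulo $e_1$, as a section of the sphere bundle of $\R e_2\oplus TW$. Because of the fibration
\[ \SO(2n)/\UU(n)\longrightarrow\SO(2n+2)/\UU(n+1)\longrightarrow S^{2n},\]
the structure $J|_{W^{\circ}}$ is homotopic to a split one, relative to the boundary, if this section is homotopic to~$e_2$. By Hopf's theorem, the only obstruction is the intersection number $\delta(W^{\circ})\in\Z$ of $Je_1$ with the section $-e_2$. Such intersection numbers are additive, so
\[ \delta(W^{\circ})=\delta(W)-\delta(D)-\delta(U_2^+)-\delta(U_1^+).\]
The first three terms on the right do not depend on~$\Sigma$.

Over $U_1^+$ the section is the Reeb vector field. It equals $e_2$ near $\partial U_1^+$ and $-e_2$ on~$U_1$. In between, it stays in the plane spanned by $e_2$ and $R_{\gamma_1}$, and it avoids the direction $-R_{\gamma_1}$ because $h_1>0$. Up to homotopy it therefore makes a half turn through $R_{\gamma_1}$, or equally through the outer normal of~$U_1$. Perturbing by a vector field that extends this normal, we find $\delta(U_1^+)=\pm\chi(\Sigma)$ by the Poincar\'e--Hopf theorem, with a sign that depends only on~$n$. We choose $\Sigma$ so that $\delta(W^{\circ})=0$, and then make $J$ split over~$W^{\circ}$.

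(3) \emph{The contact form.} Theorem~\ref{thm:EM} gives a Liouville form $\lambda$ on $W^{\circ}$ in the class of~$J$. After attaching pieces of symplectisations, we may assume that near each boundary component $\lambda$ is a constant multiple of the symplectisation of the given contact form. Choose a connection form $\psi$ on $P|_{W^{\circ}}$ that equals $\rmd\theta$ near the boundary, and set
\[ \alpha=\psi+C\lambda.\]
For large $C$, the form $\rmd\alpha$ descends to a symplectic form homotopic to $\rmd\lambda$. So $\alpha$ is a contact form with Reeb vector field~$\partial_{\theta}$. Its slopes along the boundary are positive and tend to zero as $C\rightarrow\infty$. For large $C$ we can thus sew $\alpha$ to the plug over $D$, and to the models over $U_1$ and~$U_2$. The result is a union of compact invariant pieces of zero entropy. It is overtwisted since it contains the plug, and it satisfies (i) and (ii) by construction.
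\end{proof}

\section{Sums along a common domain}
\label{section:sum}
\begin{defn}
A closed, stably complex manifold of odd dimension is \textbf{calm} if its stable complex structure is induced by a contact form of zero entropy. The empty manifold counts as calm.
\end{defn}

\begin{ex}
\label{ex:three}
A connected sum of copies of $S^1\times S^2$, including the empty sum~$S^3$, is calm with every stable complex structure. Indeed, that structure is induced by an overtwisted contact structure. All overtwisted structures on these manifolds are Bott integrable \cite{ghs24,ghs26a}, and Bott-integrable Reeb flows have zero entropy~\cite{pate91}.
\end{ex}

Let $W$ and $V$ be compact, stably complex manifolds of dimension $2n\geq 4$, neither necessarily connected. Let $P\rightarrow W$ be a principal circle bundle with associated disc bundle $D(P)$. Suppose we are given embeddings $\iota_1,\iota_2$ of $V$ into the interior of $W$ that have disjoint images and preserve the stable complex structures, together with a section of $P$ over each image.

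Let $\Delta$ be a $2$-disc containing two disjoint discs $D_1,D_2$ in its interior. The sections identify $D(P)|_{\iota_k(V)}$ with $V\times D_k$. Use these identifications to form
\[ \calD=D(P)\cup(V\times\Delta),\]
and round the corners. The tangent bundle of $\calD$ is the sum of the tangent bundle of the base and a complex line bundle, so $\calD$ is stably complex. We call $\partial\calD$ the \emph{sum along~$V$}. This is a formal version of Avdek's Liouville connected sum~\cite{avde21}.

\begin{prop}
\label{prop:sum}
If $\partial V$ and $\partial W$ are calm, then $\partial\calD$ is calm. The contact form can be chosen to be overtwisted.
\end{prop}

\begin{proof}
Write $\gamma$ for contact forms of zero entropy on $\partial V$ and $\partial W$ that induce their stable complex structures. The map $\SO(2n+2)/\UU(n+1)\rightarrow\SO/\UU$ is $(2n+1)$-connected. So we can represent the stable complex structures of $V$ and of
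\[ W^*=\overline{W\setminus(\iota_1(V)\cup\iota_2(V))}\]
as in Proposition~\ref{prop:block}. Here $\partial V$ is the positive boundary of~$V$, and $W^*$ is a cobordism from two copies of $\partial V$ to~$\partial W$. With $\Sigma$ the closure of $\Delta\setminus(D_1\cup D_2)$, we have
\[ \partial\calD=(V\times\partial\Delta)\cup(\partial V\times\Sigma)\cup P|_{W^*}\cup(\partial W\times D^2).\]

We treat these pieces from left to right. On the first we apply Proposition~\ref{prop:block}. Let $\beta$ be a Liouville form on $\Sigma$ with positive boundary $\partial\Delta$ and negative boundary $\partial D_1\sqcup\partial D_2$, which is $b\,\rmd\theta$ near the boundary for a positive collar coordinate~$b$. On the second piece we take $\gamma+\varepsilon\beta$. Its Reeb vector field is $R_{\gamma}$, so it has zero entropy. For small $\varepsilon$ its slope $\varepsilon b$ allows us to sew it to the first piece. On the third piece we apply Proposition~\ref{prop:block} with still smaller slopes, and sew again. On the last piece we take $\gamma+\varepsilon'\rho^2\,\rmd\theta$ with $\varepsilon'$ small, and sew once more. This gives an overtwisted contact form $\alpha$ of zero entropy.

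It remains to identify the stable complex structure. Near $\partial V\times\Sigma$, the structure of $\calD$ is that of the Liouville form $\rme^s\gamma+\beta$. Its Liouville vector field points out of $\calD$ along every face. The contact form it induces differs from $\alpha$ only in the choice of positive constants and of the sewing functions $h_1,h_2$. Interpolating between these choices gives a homotopy from $J_{\alpha}$ to the structure of $\calD$, through structures that are split where this region meets the circle bundles. The same applies near $\partial W\times D^2$. On the two circle bundles the homotopy is provided by Proposition~\ref{prop:block}(ii).
\end{proof}

Topologically, $\calD$ is obtained from $D(P)$ by attaching the product of $V$ and a band along the two sections. Suppose that $\iota_2(V)$ lies in a union $W_2$ of components of $W$ that misses $\iota_1(V)$, that the section extends over~$W_2$, and that $W_2$ is built from $\iota_2(V)$ by attaching handles. Then $\calD$ is built from $D(P)|_{W\setminus W_2}$ by attaching the products of these handles with~$D^2$.

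\begin{ex}[Surgery]
\label{ex:surgery}
Take $V=S^n\times D^n$, and for $W_2$ the ball $D^{2n}$ obtained from $V$ by attaching an $(n+1)$-handle in the standard way. The effect of the sum is a surgery along the section over $\iota_1(S^n\times\{0\})$. Its framing consists of the given framing in the base and the direction of the fibres. Any stable complex structure on the trace that extends the given one arises from such a structure on~$W_2$.

The hypotheses of Proposition~\ref{prop:sum} hold for $\partial W_2$ and $\partial V$. The first is the standard sphere. The second is $S^n\times S^{n-1}$, with the product of the structures that the two spheres have as boundaries of balls. For $n=2$ it is calm by Example~\ref{ex:three}. For $n\geq 3$, the Hopf fibration of the odd-dimensional factor exhibits this structure as a lift, and Theorem~\ref{thm:circle} applies.

Since $V$ may be disconnected, we can perform any number of disjoint surgeries of this kind together with a sum along some further domain.
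\end{ex}

\section{Proof of the main theorem}
\label{section:proof}
Let $(M,\xi)$ be as in Theorem~\ref{thm:main}, with $n\geq 3$. In this section, homology and cohomology have rational coefficients unless stated otherwise. Relative groups of maps are defined by mapping cylinders. We often use the rational Hurewicz theorem: for a map $T\rightarrow Y$ of simply connected spaces with $H_j(Y,T)=0$ for $j\leq m$, where $m\geq 2$, we have $\pi_{m+1}(Y,T)\otimes\Q\cong H_{m+1}(Y,T)$.

\subsection{Normal maps}
Let $Y$ be a space with a stable complex vector bundle~$\zeta$. A \emph{normal map} $g\co T\rightarrow Y$ is a map from a compact manifold, together with a stable isomorphism of real bundles $TT\cong g^*\zeta$. It makes $T$ stably complex. We recall the following from \cite[Theorems 1.1 and~5.2]{wall99}.

\begin{itemize}
\item[(S)] Let $T$ be simply connected of dimension $2m\geq 6$. Suppose that the intersection form vanishes on the span of the boundaries of $a_1,\ldots,a_k\in\pi_{m+1}(Y,T)$. Then $2a_1,\ldots,2a_k$ are represented by disjoint embeddings of $S^m\times D^m$ such that the normal map extends over the trace of the surgeries.
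\end{itemize}

The factor $2$ removes the $\Z_2$-valued self-intersection number for $m$ odd.

\subsection{A circle bundle dominating $M$}
The existence of the circle bundle in the next proposition comes from a relative form of Goodwillie's theorem on the equivariant cohomology of free loop spaces~\cite{good85}. We need to keep track of weights in that argument in order to control intersection numbers.

\begin{prop}
\label{prop:dominate}
There are a closed, stably complex manifold $Q$ of dimension~$2n$, a principal circle bundle $\pi\co P\rightarrow Q$, and a normal map $f\co P\rightarrow(M,\xi)$ of non-zero degree with the following properties:
\begin{enumerate}
\item[(i)] $P$ and $Q$ are simply connected, and $f$ induces on $P$ the stable complex structure lifted from~$Q$;
\item[(ii)] the intersection form of $Q$ vanishes on $\pi_*\calK$, where
\[ \calK=\ker\bigl(f_*\co H_n(P)\rightarrow H_n(M)\bigr).\]
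\end{enumerate}
\end{prop}

\begin{proof}
(1) \emph{Fibrewise loops.} Let $B=K(\pi_2(M),2)\times\mathrm{BSU}$. Define $p\co M\rightarrow B$ by the Postnikov map and the classifying map of $\xi-\det\xi$. The line bundle $\det\xi$ is pulled back from the first factor, so $\xi$ is stably isomorphic to $p^*\zeta$ for a stable complex bundle $\zeta$ over~$B$. We replace $p$ by a fibration. Its fibre is $2$-connected, since $p$ is an isomorphism on $\pi_2$ and $\pi_3(B)=0$.

Let $\calL$ be the space of free loops in $M$ that lie in a fibre of~$p$, and put $Z=ES^1\times_{S^1}\calL$. Both spaces are simply connected and of finite type. We pull $\zeta$ back along the projection $Z\rightarrow B$. The canonical circle bundle over $Z$ has total space $ES^1\times\calL$, and evaluation of loops maps this space to~$M$.

(2) \emph{Weights.} The ring $\calR=H^*(B)$ is polynomial on generators of even degree. Let $A=(\calR\otimes\Lambda E,\rmd)$ be a relative Sullivan model of~$p$. Let $\overline{E}$ be a copy of $E$ with degrees lowered by one, and let $S$ be the $\calR$-linear derivation of $\Omega=A\otimes\Lambda\overline{E}$ with $Sv=\overline{v}$ and $S\overline{v}=0$. Extend $\rmd$ by the rule $\rmd S=-S\rmd$. Then $Z$ has the model
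\[ \bigl(\Omega[u],\,\rmd+uS\bigr),\qquad \deg u=2.\]
For $B$ a point this is the theorem of Vigu\'e-Poirrier and Burghelea~\cite{vibu85}. In general, $Z$ is the pull-back of the Borel construction of the fibration $LM\rightarrow LB$ of free loop spaces to the constant loops. So its model is obtained from theirs by setting $S\calR=0$. The circle bundle over $Z$ is modelled by $u=0$, evaluation by the inclusion $A\subset\Omega$, and integration over the fibre, up to sign, by~$S$.

Let $\Omega^k$ be the part of word length $k$ in $\overline{E}$, and give $\Omega^ku^{\ell}$ the \emph{weight} $k-\ell$. Weights add under products and are preserved by the differential. Write $C_w$ for the subcomplex of weight~$w$. By the algebraic Poincar\'e lemma, the sequence
\[ 0\longrightarrow\calR\longrightarrow\Omega^0\stackrel{S}{\longrightarrow}\Omega^1\stackrel{S}{\longrightarrow}\Omega^2\longrightarrow\cdots\]
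is exact. It follows that $H^*(C_w)=\calR u^{-w}$ for $w\leq 0$. The short exact sequence
\[ 0\longrightarrow uC_1\longrightarrow C_0\longrightarrow A\longrightarrow 0\]
then shows that the kernel of $S\co H^*(M)\rightarrow H^{*-1}(C_1)$ is the image of~$\calR$. A generator $\omega$ of $H^{2n+1}(M)$ has odd degree, so $S\omega\neq 0$. Choose $z\in H_{2n}(Z)$ that pairs non-trivially with $S\omega$ and trivially with all classes of weight other than~$1$.

Write $H^n(Z)=I_0\oplus I_1$, where $I_0\subset\calR[u]$ is the part of weight at most~$0$, and $I_1$ the part of weight at least~$1$. Both summands are isotropic for the form $(x,y)\mapsto\langle xy,z\rangle$.

(3) \emph{The base.} By the theorems of Thom and Serre, a non-zero multiple of $z$ is represented by a normal map $Q\rightarrow(Z,\zeta)$ from a closed manifold. By surgery below the middle dimension we make this map $n$-connected. Then $I_0\oplus I_1$ injects into $H^n(Q)$. The Pontryagin numbers of $Q$ are values of $z$ on $\calR$, so they vanish, and so does the signature. Being integrally unimodular, the intersection form of $Q$ is therefore hyperbolic over~$\Q$.

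Choose a complement $I_0'$ of $I_0\cap I_1^{\perp}$ in $I_0$, and a complement $I_1'$ of $I_1\cap I_0^{\perp}$ in~$I_1$. Then $I_0'\oplus I_1'$ is non-degenerate and hyperbolic. By Witt's theorem its orthogonal complement is hyperbolic, too, and has a Lagrangian subspace $I$ that contains the isotropic subspace
\[ (I_0\cap I_1^{\perp})+(I_1\cap I_0^{\perp}).\]
The space $I$ is orthogonal to $H^n(Z)$, so its Poincar\'e dual lies in the kernel of $H_n(Q)\rightarrow H_n(Z)$. By the Hurewicz theorem and (S), we can perform surgery on a rational basis of this dual. This lowers the middle Betti number by $2\dim I$, that is, to $2\dim I_0'$.

Call the new manifold $Q$ again. The map $Q\rightarrow Z$ is still $2$-connected and represents the same homology class. In particular, $I_0'\oplus I_1'$ still injects into $H^n(Q)$. So the image of $I_0$ is now a Lagrangian subspace.

(4) \emph{The bundle.} Let $P\rightarrow Q$ be the pull-back of the circle bundle over~$Z$, and let $f$ be given by evaluation. The map $P\rightarrow ES^1\times\calL$ is $2$-connected, so $P$ is simply connected. Stably, $TP$ and $f^*\xi$ are both the pull-back of~$\zeta$. This gives~(i). The degree of $f$ is non-zero because $\langle S\omega,z\rangle\neq 0$.

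On $P$, the class $u$ vanishes, and the classes in $\calR$ are pulled back from~$M$. Hence $I_0$ annihilates $\pi_*\calK$. So the Poincar\'e dual of $\pi_*\calK$ lies in the Lagrangian subspace just found, which proves~(ii).
\end{proof}

\subsection{Handlebodies with calm boundary}
For $m\geq 2$, we call a compact, stably complex manifold $T$ of dimension $2m$ \emph{special} if
\begin{itemize}
\item it is built from a ball with handles of indices $2,\ldots,m$,
\item it is the product of some manifold with an interval, and
\item its boundary is calm.
\end{itemize}
By the second condition, $T$ contains any number of disjoint isotopic copies of itself. In particular, its intersection form is zero. For $m=2$ we only admit boundary connected sums of copies of $S^2\times D^2$. These are special by Example~\ref{ex:three}.

\begin{lem}
\label{lem:special}
Let $T$ be special of dimension~$2m$.
\begin{enumerate}
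\item[(a)] Let $T^+$ be the product of an interval with the trace of surgeries on disjoint copies of $S^m\times D^m$ in the interior of~$T$. With any stable complex structure extending that of $T\times D^2$, the manifold $T^+$ is special.
\item[(b)] Given a normal map $T\rightarrow Y$ and classes $a_j\in\pi_{m+1}(Y,T)$, the surgeries can be chosen so that the normal map extends over $T^+$, with the cores of the new handles representing the classes~$2a_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The manifold $T^+$ is obtained from $T\times D^2$ by attaching handles along spheres in $T\times\{1\}$, framed as in Example~\ref{ex:surgery}. So $\partial T^+$ is calm by Proposition~\ref{prop:sum}.

(b) For $m\geq 3$ this is~(S). For $m=2$, any class in $\pi_2(T)$ is represented by an embedded sphere, obtained by tubing together parallel copies of the spheres $S^2\times\{*\}$. We place these spheres in disjoint copies of~$T$. Their normal bundles are trivial because the intersection form is zero, and the normal map extends because $\pi_2(\SO)=0$.
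\end{proof}

We now fix the data of Proposition~\ref{prop:dominate}. A codimension zero submanifold $V\subset Q$ with a section $\sigma\co V\rightarrow P$ comes with normal maps $\sigma$ to $(P,f^*\xi)$ and $f\sigma$ to $(M,\xi)$. These induce on $V$ the stable complex structure of~$Q$.

\begin{prop}
\label{prop:thick}
There are special manifolds $V\subset W$ of dimension~$2n$, an embedding $V\subset Q$ with a section $\sigma\co V\rightarrow P$, and a normal map $h\co W\rightarrow M$ extending $f\sigma$, with the following properties:
\begin{enumerate}
\item[(i)] $W$ is built from $V$ with handles of indices between $2$ and~$n$;
\item[(ii)] $\sigma_*\co H_j(V)\rightarrow H_j(P)$ is an isomorphism for $j<n$, and an isomorphism onto $\calK$ for $j=n$;
\item[(iii)] $h_*\co H_j(W)\rightarrow H_j(M)$ is an isomorphism for $j<n$, and so is the map $H_n(V)\rightarrow H_n(W)$;
\item[(iv)] $H_n(W)$ has a basis consisting of boundaries of elements of $\pi_{n+1}(M,W)$.
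\end{enumerate}
\end{prop}

\begin{proof}
(1) \emph{Handles of index less than~$n$.} For $2\leq m\leq n-1$ we construct special manifolds $V_m\subset W_m$ of dimension~$2m$, with normal maps $V_m\rightarrow P$ and $W_m\rightarrow M$ that are compatible under~$f$. The manifold $W_m$ will be built from $V_m$ with handles of indices between $2$ and~$m$, and we shall have
\[ H_j(V_m)\stackrel{\cong}{\longrightarrow}H_j(P)\quad\text{and}\quad H_j(M,W_m)=0\quad\text{for $j\leq m$}.\]

Let $V_2=W_2$ be a boundary connected sum of copies of $S^2\times D^2$, mapped to $P$ by the doubles of a rational basis of $\pi_2(P)$. The doubling kills $w_2$, so this map can be made normal. The condition on $W_2$ holds since $f$ has non-zero degree, and is thus surjective on homology.

Suppose $V_m\subset W_m$ are given. Then $H_{m+1}(P,V_m)=H_{m+1}(P)$. Apply Lemma~\ref{lem:special} to classes in $\pi_{m+1}(P,V_m)$ that form a basis of this vector space, and call the result $V_{m+1}$. After an isotopy, $V_m$ lies in one of two disjoint copies of $W_m$ inside~$W_m$. In the other copy, use Lemma~\ref{lem:special}(b) to choose surgeries whose classes span $H_{m+1}(M,W_m)$. Performing both sets of surgeries on $W_m$ yields $W_{m+1}\supset V_{m+1}$ with the required properties.

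(2) \emph{The $n$-handles of~$V$.} Write $V'=V_{n-1}$ and $W'=W_{n-1}$. The map $V'\times D^2\rightarrow P\rightarrow Q$ is covered by a stable isomorphism of tangent bundles, and $V'\times D^2$ has a spine of dimension at most $n-1$. By the Smale--Hirsch theorem and general position, it is homotopic to an embedding that induces this stable isomorphism. Lifting the homotopy, we turn the map to $P$ into a section $\sigma$ over $V'\times D^2\subset Q$.

Choose classes $a_j\in\pi_n(P,V')$ that form a basis of $\calK\subset H_n(P)=H_n(P,V')$. After doubling them, we can represent their boundaries by disjoint embedded spheres $S_j\subset V'$, by Lemma~\ref{lem:special}(b). These spheres are rationally null-homologous in~$V'$. Since $H_{n-1}(V';\Z)$ is free, they bound integral chains $c_j$ in~$V'$.

The projection of $a_j$ is an $n$-disc $\Delta_j$ in $Q$ with boundary $S_j\times\{1\}\subset V'\times\partial D^2$. By general position with respect to the spine, we may take the $\Delta_j$ to lie in the closure $Q^*$ of $Q\setminus(V'\times D^2)$, and $Q^*$ is simply connected. Let $\Delta_j'$ be a push-off of $\Delta_j$ with boundary $S_j\times\{\rme^{i\varepsilon}\}$. Close up $\Delta_i$ with the chain $c_i\times\{1\}$, and $\Delta_j'$ with $c_j\times\{\rme^{i\varepsilon}\}$, both pushed radially a little into $V'\times D^2$. This creates no new intersections, and the resulting cycles represent classes in $\pi_*\calK$. Proposition~\ref{prop:dominate}(ii) therefore gives
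\[ \Delta_i\cdot\Delta_j'=0\quad\text{for all $i,j$}.\]

Add local double points to each $\Delta_j$ until its self-intersection number vanishes. As $n\geq 3$, the Whitney trick then makes the $\Delta_j$ embedded and pairwise disjoint in~$Q^*$. The equation $\Delta_j\cdot\Delta_j'=0$ says that the direction tangent to $\partial D^2$ extends from $\partial\Delta_j$ to a nowhere vanishing normal vector field of~$\Delta_j$. So tubular neighbourhoods of the $\Delta_j$ are handles attached to $V'\times D^2$ with framings as in Lemma~\ref{lem:special}(a). Their union with $V'\times D^2$ is a special manifold $V\subset Q$. By homotopy lifting, $\sigma$ extends over $V$ so that the cores represent the~$a_j$. This gives~(ii).

(3) \emph{The $n$-handles of~$W$.} Attach the same handles to $W'\times D^2$, and map them to $M$ by $f\sigma$. Their classes in $H_n(M,W')$ are zero, since $f_*\calK=0$. Now consider the exact sequence
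\[ 0\longrightarrow H_n(M)\longrightarrow H_n(M,W')\longrightarrow H_{n-1}(W')\longrightarrow H_{n-1}(M)\longrightarrow 0.\]
Working in a copy of $W'$ disjoint from $V'$, attach further handles along a basis of a complement of $H_n(M)$ in $H_n(M,W')$. By Lemma~\ref{lem:special} we obtain a special manifold $W\supset V$ that satisfies~(i). The boundaries of the further handles form a basis of the kernel of $H_{n-1}(W')\rightarrow H_{n-1}(M)$, which proves~(iii).

The cores $\Delta_j$ define elements of $\pi_n(W,W')$. By the Hurewicz theorem, their images in $\pi_n(M,W')$ are torsion. So non-zero multiples of these elements come from $\pi_{n+1}(M,W)$, by the exact sequence of the triple. This proves~(iv).
\end{proof}

\subsection{The manifold $N$}
By an isotopy, we move $V$ into one of two disjoint copies of $W$ in the interior of~$W$. In the other copy we use (S) to represent the doubles of the classes in Proposition~\ref{prop:thick}(iv) by disjoint embeddings of $S^n\times D^n$.

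Consider the bundle $P$ over $Q$ and the trivial bundle over~$W$. Form their sum along~$V$, and at the same time perform the surgeries on these $n$-spheres as in Example~\ref{ex:surgery}. Call the result~$N$. By Proposition~\ref{prop:sum}, the stable complex structure of $N$ is induced by an overtwisted contact form $\alpha$ of zero entropy.

Removing a smaller open disc bundle over $Q$ from $\calD$ leaves a cobordism $X$ from $P$ to~$N$. It consists of $P\times[0,1]$, the product of $V$ and a band, the manifold $W\times D^2$, and the $(n+1)$-handles. The maps $f$ and $h$ extend to a normal map $X\rightarrow M$, which induces the stable complex structure of~$\calD$. Let $F$ be its restriction to~$N$. Then $\ker\alpha$ is stably isomorphic to $F^*\xi$, and $\deg F=\deg f\neq 0$.

By Proposition~\ref{prop:thick}(i), the cobordism $X$ is built from $P$ with handles of indices between $2$ and $n+1$. So it is simply connected, and it is built from $N$ with handles of index at least $n+1$. Hence $N$ is simply connected, and $H_j(N)\rightarrow H_j(X)$ is bijective for $j<n$ and surjective for $j=n$.

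Up to homotopy, $X$ is $P\cup_VW^+$, where $W^+$ is obtained from $W$ by attaching $(n+1)$-cells along a basis of $H_n(W)$. Since $\sigma_*$ is injective, we have
\[ H_j(P\cup_VW)=\bigl(H_j(P)\oplus H_j(W)\bigr)/H_j(V).\]
By Proposition~\ref{prop:thick}, this is $H_j(W)\cong H_j(M)$ for $j<n$, and $H_n(P)$ for $j=n$. The $(n+1)$-cells kill exactly the subspace $\calK\subset H_n(P)$. As $f_*$ is surjective, $H_j(X)\rightarrow H_j(M)$ is an isomorphism for $j\leq n$.

It remains to see that $H_n(N)\rightarrow H_n(X)$ is injective. We have
\[ H_{n+1}(X,P)=H_{n+1}(W^+,V)\cong H_n(V),\]
and the boundary map embeds this space into $H_n(P)$. So $H_{n+1}(X)\rightarrow H_{n+1}(X,P)$ is zero. Dually, the first map in
\[ H^{n+1}(X,P)\longrightarrow H^{n+1}(X)\longrightarrow H^{n+1}(N)\]
is zero. Under Poincar\'e--Lefschetz duality, this composition is the boundary map $H_{n+1}(X,N)\rightarrow H_n(N)$, which proves injectivity.

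Thus $F_*$ is an isomorphism in degrees up to~$n$. By Poincar\'e duality, $N$ and $M$ have the same Betti numbers, and $F_*$ is surjective in all degrees since $\deg F\neq 0$. So $F$ is a rational homotopy equivalence. This proves Theorem~\ref{thm:main} for $n\geq 3$.\qed

\section{Simply connected $5$-manifolds}
\label{section:five}
In dimension five the surgeries of Example~\ref{ex:surgery} produce every simply connected almost contact manifold up to diffeomorphism. We now use integral coefficients, and the following classification results.
\begin{itemize}
\item A closed, simply connected spin $5$-manifold is determined by its second homology group, whose torsion subgroup has the form $A\oplus A$; see~\cite{smal62}. We write $M_k$ for the manifold with $H_2=\Z_k\oplus\Z_k$.
\item A closed, simply connected $5$-manifold whose class $w_2$ has an integral lift is a connected sum of $S^3$-bundles over $S^2$ and manifolds~$M_k$; see~\cite{bard65}.
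\item On such a manifold, with a given orientation, almost contact structures are determined up to homotopy by their first Chern class \cite[Section~8.1]{geig08}.
\item Overtwisted contact structures on a closed, connected manifold are isotopic if they are homotopic as almost contact structures~\cite{bem15}.
\end{itemize}

\begin{lem}
\label{lem:Mk}
Let $S\subset S^2\times D^2$ be an embedded sphere representing $k\geq 2$ times a generator of~$H_2$. Surgery on $S\times\{1\}\subset\partial(S^2\times D^2\times D^2)$ yields~$M_k$.
\end{lem}

\begin{proof}
Let $T$ be the union of $S^2\times D^4$ and the $3$-handle. Its boundary is simply connected and spin. We have $H_2(T)=H^3(T)=\Z_k$ and $H_3(T)=H^4(T)=0$. So the homology sequence of $(T,\partial T)$ contains the exact sequence
\[ 0\longrightarrow\Z_k\longrightarrow H_2(\partial T)\longrightarrow\Z_k\longrightarrow 0.\]
Thus $H_2(\partial T)=A\oplus A$ for a group $A$ of order $k$ and exponent~$k$, that is, $A=\Z_k$.
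\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $\xi$ be an overtwisted contact structure on the closed, simply connected $5$-manifold~$M$. Since $c_1(\xi)$ lifts $w_2(M)$, we can write
\[ M=M'\#M_{k_1}\#\cdots\#M_{k_r},\qquad M'=\partial(W_0\times D^2),\]
where $W_0$ is a ball or a boundary connected sum of disc bundles over $S^2$ with Euler numbers $0$ or~$\pm 1$. Let $W$ be the boundary connected sum of $W_0$ and $r$ copies of $S^2\times D^2$. In the $i$-th copy, choose an embedded sphere $S_i$ that represents $k_i$ times a generator. Its normal bundle is trivial. By Lemma~\ref{lem:Mk}, surgery on $\partial(W\times D^2)$ along the $S_i$ gives~$M$. We orient $W$ so that this identification preserves orientations.

We have $H^2(M)=H^2(M')=H^2(W_0)$, and $c_1(\xi)$ corresponds to an integral lift of $w_2(W_0)$. As $W$ is homotopy equivalent to a wedge of $2$-spheres, it has a stable complex structure whose first Chern class is this lift on $W_0$ and zero on the other summands. This structure is trivial near each $S_i$, so it extends over the $3$-handles.

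The boundary of $W$ is calm by Example~\ref{ex:three}. Proposition~\ref{prop:sum} and Example~\ref{ex:surgery} now give an overtwisted contact form $\alpha$ on $M$ of zero entropy with $c_1(\ker\alpha)=c_1(\xi)$. Hence $\ker\alpha$ is isotopic to~$\xi$, and the pull-back of $\alpha$ under the isotopy is the desired form.
\end{proof}

\end{document}
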